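\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\VCSP}{\textnormal{VCSP}}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP/poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Top}{Top}

\begin{document}

\title{Exact Sparsification of Finite-Valued CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exact sparsifier, or kernel, replaces an instance of an optimisation problem
in polynomial time by a small instance from which the optimum can be recovered.
Jansen and W{\l}odarczyk [ESA'20] found the optimal size of such kernels for all
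Boolean Max-CSPs, and left larger domains open. We settle the question for all
finite-valued CSPs, and hence all Max-CSPs, on every finite domain. Each such
problem is either solvable in polynomial time or has a computable integer
exponent $d\geq 2$: instances on $n$ variables can be reduced to $O(n^d)$
constraints, but not to $O(n^{d-\eps})$ bits unless $\collapse$.
\end{abstract}

\section{Introduction}

Dell and van Melkebeek~\cite{DvM} proved that dense instances of NP-hard
problems often cannot be shrunk efficiently. For every $d\geq2$, an instance of
vertex cover in a $d$-uniform hypergraph on $n$ vertices can be written down
with $O(n^d)$ bits. Unless $\collapse$, no polynomial-time algorithm turns it
into an equivalent instance of $O(n^{d-\eps})$ bits.

Other problems can be compressed further than their arity suggests. This has led
to a search for the right exponent of constraint satisfaction problems (CSPs),
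mostly in their decision version~\cite{CJP,LW,CJOPR}. Jansen and
W{\l}odarczyk~\cite{JW} took up the optimisation version. We first fix the
terminology needed for their result and ours.

A \emph{language} $\Gamma$ on a finite \emph{domain} $D$ is a finite set of cost
functions $f:D^r\to\mathbb{Z}$, of various arities $r$.\footnote{Rational costs
can be scaled to integers. Infinite costs are not allowed, hence the name
\emph{finite-valued}.} The elements of $D$ are called \emph{labels}. An
\emph{instance} is a triple $I=(V,\Pi,w)$ of variables, constraints and positive
rational weights. A constraint $\pi=(\mathbf{v},f)$ consists of an $r$-ary
$f\in\Gamma$ and a \emph{scope} $\mathbf{v}\in V^r$, in which variables may
repeat. The cost of an assignment $x:V\to D$ is
\[
\cost_I(x)=\sum_{\pi=(\mathbf{v},f)\in\Pi}w(\pi)f(x(\mathbf{v})).
\]
We write $\Opt(I)$ for the minimum cost and $\Sol(I)$ for the set of assignments
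attaining it. In the problem $\VCSP(\Gamma)$ we are given an instance $I$ with
integer weights and an integer $t$, and ask whether $\Opt(I)\leq t$. Max-CSPs
are the case in which all costs are $0$ or $1$. Thapper and
\v{Z}ivn\'y~\cite{TZ} showed that $\VCSP(\Gamma)$ is always in P or NP-hard.

A \emph{compression} is a polynomial-time algorithm that maps $(I,t)$ to an
instance of some fixed decision problem with the same answer. It is a
\emph{kernel} if that problem is $\VCSP(\Gamma)$ itself.

For an NP-hard Max-CSP with $|D|=2$, Jansen and W{\l}odarczyk showed that the
optimal exponent is the largest degree of a predicate, written as a multilinear
polynomial. They left open what happens for $|D|\geq3$. To the best of our
knowledge, no classification has since been obtained for any larger domain.

\paragraph{Contributions}
Our main result, Theorem~\ref{thm:main}, determines the optimal exponent for
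every language on every finite domain. We single out certain pairs of labels,
called \emph{hard edges}. The exponent is the largest order of a non-zero finite
difference of a cost function taken along hard edges.

The method has parallels with the classification by Butti and \v{Z}ivn\'y~\cite{BZ} of
binary predicates with linear-size approximate sparsifiers. They examine the
restrictions of a predicate to products of two-element subdomains. If no
restriction is an obstruction, they colour the labels by the connected
components of an auxiliary graph, and use this colouring on a cover of the
instance. If a $k$-dimensional subcube is an obstruction, a $k$-partite instance
gives an $n^k$ lower bound. Our proof has analogous steps with a different
obstruction, namely a non-zero finite difference along hard edges.

The difficult part is the upper bound. One might expect the exponent to be the
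largest degree of a cost function once useless labels have been discarded. This
is false already for three labels (Example~\ref{ex:three}). Terms of high degree
may be confined to a tractable part of the problem, and a kernel has to solve
that part without solving the rest. We show in Theorem~\ref{thm:lp} that the
basic linear programming relaxation does so. It finds, for every variable, the
colour of its label in one optimal assignment. The reason is that these colours
do not change when the instance is replaced by a cover
(Proposition~\ref{prop:cover}). This is a persistency statement in the spirit of
Nemhauser and Trotter~\cite{NT}, valid for all languages.

Several ingredients come from earlier work. Cores and constants are treated as
in~\cite{HKP,TZ}. The auxiliary graph and its connectivity come from~\cite{TZ},
and hard edges correspond to the hardness condition of~\cite{HKP,TZ}. Relations
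between ordered pairs of labels were used by Kolmogorov and
\v{Z}ivn\'y~\cite{KZ}, and orientations with a similar purpose by
Hirai~\cite{Hirai}. The link between covers and linear programming is also well
known~\cite{Von}. We prove everything we need from these sources, so our
argument yields the dichotomy of~\cite{TZ} along the way.

Approximate sparsifiers~\cite{BZ,FK,BG} preserve the value of every assignment
up to a small factor, with no restriction on running time. Kernels preserve only
the optimum, but exactly and efficiently. Neither kind of result implies the
other.

\section{Classification of Finite-Valued Languages}

We write $n=|V|$, and $W$ for the total weight of an instance. Constants hidden
in $O(\cdot)$ depend only on $\Gamma$. The Boolean case is known.

\begin{theorem}[\cite{JW}]\label{thm:boolean}
Let $\Gamma$ be a finite set of Boolean predicates whose Max-CSP falls in the
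NP-hard case of the dichotomy, and let $d$ be their largest degree. Instances
with polynomially bounded weights can be compressed to $O(n^d\log n)$ bits, but
not to $O(n^{d-\eps})$ bits for any $\eps>0$, unless $\collapse$.
\end{theorem}

Call $D'\subseteq D$ \emph{sufficient} if every instance has an optimal
assignment with values in $D'$. Restricting $\Gamma$ to a minimal sufficient set
does not change the optimum of any instance. We fix such a restriction, and so
assume from now on that $\Gamma$ is a \emph{core}: no proper subset of $D$ is
sufficient. In an \emph{instance with constants}, entries of scopes may be
labels as well as variables.

\begin{definition}
The \emph{auxiliary graph} $G^\Gamma$ has vertex set $D$. Distinct labels $a,b$
are adjacent if some instance with constants has a variable whose set of values
over all optimal assignments is exactly $\{a,b\}$. Each edge $\{a,b\}$ gives two
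\emph{arcs}, $e=(a,b)$ and its reverse $\bar e=(b,a)$.
\end{definition}

Let $\delta_a\in\mathbb{R}^D$ be the unit vector of a label $a$, and put
$[e]=\delta_b-\delta_a$ for an arc $e=(a,b)$. Let $\hat f$ be the multilinear
function on $(\mathbb{R}^D)^r$ with
$\hat f(\delta_{a_1},\ldots,\delta_{a_r})=f(a_1,\ldots,a_r)$. Let $\Gamma_2$ be
the set of binary functions obtained from members of $\Gamma$ by fixing all but
two arguments, with the two free arguments taken in either order. For
$h\in\Gamma_2$ and arcs $e=(a,b)$, $e'=(a',b')$, put
\[
h[e,e']=\hat h([e],[e'])=h(b,b')-h(a,b')-h(b,a')+h(a,a').
\]

\begin{definition}
Write $e\sim e'$ if $h[e,e']<0$ for some $h\in\Gamma_2$, and let $\approx$ be
the transitive closure of $\sim$. An arc $e$, and its edge, is \emph{hard} if
$e\approx\bar e$, \emph{inert} if $e\sim e'$ holds for no $e'$, and \emph{soft}
otherwise. Hard and inert edges are called \emph{neutral}.

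If there is no hard edge, put $d(\Gamma)=1$. Otherwise $d(\Gamma)$ is the
largest $k$ such that some $\hat f$, with $f\in\Gamma$, is non-zero on a tuple
in which $k$ arguments are vectors $[e]$ of hard arcs and the others are unit
vectors.
\end{definition}

The relation $\sim$ is symmetric and is preserved by reversing both arcs. If $e$
is hard and $e\sim e'$, then $\bar e'\sim\bar e\approx e\sim e'$, so $e'$ is
hard. If $h[e,e']\neq0$, then $e\sim e'$ or $e\sim\bar e'$. By multilinearity we
get the following fact.
\begin{itemize}
\item[$(*)$] If two arguments of $\hat f$ are $[e]$ and $[e']$, then $\hat f$
vanishes unless $e,e'$ are both hard or both soft.
\end{itemize}
We also see that $d(\Gamma)\geq2$ whenever a hard edge exists. The number
$d(\Gamma)$ is computable; see Appendix~\ref{sec:compute}.

\begin{theorem}[\textbf{Main}]\label{thm:main}
Let $\Gamma$ be a language on a finite domain and let $d=d(\Gamma)$.
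\begin{enumerate}
\item If $d\geq2$, then $\VCSP(\Gamma)$ has no compression to $O(n^{d-\eps})$
bits for any $\eps>0$, unless $\collapse$. This holds even for instances with
$W=O(n^{d+1})$.
\item If $d\geq2$, then $\VCSP(\Gamma)$ has a kernel with $O(n)$ variables,
$O(n^d)$ constraints and $O(n^d\log(nW))$ bits. If $d=1$, then $\VCSP(\Gamma)$
is solvable in polynomial time.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:three}
Let $D=\{0,1,2\}$ and $k\geq3$. Let $p$ and $q$ be the indicator functions of
$\{1,2\}$ and $\{2\}$. Let $\Gamma$ consist of the unary functions $x$, $2-x$
and $|x-1|$, together with
\[
f(x,y)=\mathbf{1}_{p(x)=p(y)}+q(x)+q(y),\qquad
g(x_1,\ldots,x_k)=\sum_i(1-p(x_i))-\prod_i q(x_i).
\]
The unary functions show that $\Gamma$ is a core and that $\{0,1\}$ and
$\{1,2\}$ are edges. Given two assignments, change both to $1$ wherever one has
$0$ and the other has $2$. This never increases the sum of their costs, so
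$\{0,2\}$ is not an edge. The edge $\{0,1\}$ is hard and $\{1,2\}$ is soft.
Hence $d(\Gamma)=2$, although $g$ has degree $k$. If we add the indicator
function of $\{1\}$ to $\Gamma$, then $\{0,2\}$ becomes a hard edge and the
exponent jumps to $k$.
\end{example}

We prove the two cases of Theorem~\ref{thm:main} in turn. Let $R$ be the
difference between the largest and the smallest value taken by functions in
$\Gamma$. The first step is to show that constants come for free.

\begin{proposition}\label{prop:const}
\begin{enumerate}
\item[(a)] For every $a\in D$ there is a one-variable instance with constants
whose cost function $u_a$ has $a$ as its unique minimiser.
\item[(b)] Constants can be removed in polynomial time from an instance with
integer weights. This adds $O(1)$ variables and constraints, multiplies the
total weight by $O(1)$, and shifts the optimum by a known amount.
\end{enumerate}
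\end{proposition}

\begin{proof}
As $\Gamma$ is a core, for each $a\in D$ there is an instance all of whose
optimal assignments use $a$. Take the disjoint union of these instances, choose
an optimal assignment, and identify variables that receive the same label. The
result is an instance with variable set $D$. Its optimal assignments are optimal
for the union, so they are permutations of $D$.

Among all instances on the variable set $D$ whose optimal assignments are all
permutations, choose $J$ with $|\Sol(J)|$ minimum. Rename its variables so that
the identity is optimal, and scale its weights to integers. Adding a constraint
$(\mathbf a,f)$ of very small weight keeps exactly those $g\in\Sol(J)$ that
minimise $f(g(\mathbf a))$. By minimality none is lost. Hence
$f(g(\mathbf a))=f(\mathbf a)$ for all $g\in\Sol(J)$, $f\in\Gamma$ and tuples
$\mathbf a$.

For~(a), replace every variable of $J$ other than $a$ by the constant of the
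same name. Giving the remaining variable any label other than $a$ yields a
non-injective assignment of $J$, which is not optimal.

For~(b), given $I$, add a copy of $J$ with weights multiplied by $M=1+RW$, and
replace each constant by the variable of $J$ with the same name. Every optimal
assignment restricts to some $g\in\Sol(J)$. Composing it with $g^{-1}$ preserves
its cost, so the new optimum is $\Opt(I)+M\Opt(J)$.
\end{proof}

\begin{proposition}\label{prop:gadget}
If $(a,b)\approx(a',b')$, then some instance with constants has two variables
$v,v'$ whose pairs of values over all optimal assignments are exactly $(a,a')$
and $(b,b')$.
\end{proposition}

\begin{proof}
Such instances can be glued in series, so we may assume that $h[e,e']<0$, where
$e=(a,b)$, $e'=(a',b')$ and $h\in\Gamma_2$. Start with the constraint $h(v,v')$.
Adding a multiple of $u_a(v)$ or $u_b(v)$ raises the cost of $b$ relative to $a$
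by any desired rational number $s$. Do the same at $v'$ with a number $s'$,
choosing
\[
s+s'=h(a,a')-h(b,b'),\qquad s-s'=h(a,b')-h(b,a').
\]
Now $(a,a')$ and $(b,b')$ have equal cost, and so do $(a,b')$ and $(b,a')$. The
former cost is smaller because $h[e,e']<0$. Finally, attach at $v$ and at $v'$
disjoint copies of the instances witnessing that $\{a,b\}$ and $\{a',b'\}$ are
edges, with sufficiently large weights.
\end{proof}

For a multilinear polynomial $P$ with integer coefficients, let $\|P\|$ be one
plus the sum of the absolute values of the coefficients. Let $\min P$ be its
minimum over $0/1$ values of the variables. The next result gives Case~(1) of
Theorem~\ref{thm:main}, and is used again in Case~(2).

\begin{theorem}\label{thm:encode}
Let $d=d(\Gamma)\geq2$. Given $P$ of degree at most $d$ in $m\geq1$ variables,
one can compute in polynomial time an instance $I$ and numbers $\alpha>0$ and
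$\beta$ with $\Opt(I)=\alpha\min P+\beta$. The instance has $O(m)$ variables,
$O(m^d)$ constraints, and integer weights of total $O(m\|P\|)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:const} we may use constants. Take $f\in\Gamma$ and hard
arcs $e_i=(a_i,b_i)$, $1\leq i\leq d$, as in the definition of $d(\Gamma)$.
Assume that the arcs occupy the first $d$ arguments, and let $\mathbf c$ be the
tuple of labels in the remaining ones. Expanding the non-zero value of $\hat f$
shows that for each $i>1$ some $h\in\Gamma_2$ has $h[e_1,e_i]\neq0$. As all the
arcs are hard, $e_1\approx e_i$ and $e_1\approx\bar e_i$ for every $i$.

Put $e_i(-1)=a_i$ and $e_i(1)=b_i$, and define
$\varphi(s)=f(e_1(s_1),\ldots,e_d(s_d),\mathbf c)$ on $\{\pm1\}^d$. In the
multilinear expansion of $\varphi$, let $\kappa_0$ be the constant term and
$\kappa$ the coefficient of $s_1\cdots s_d$. Then $\kappa\neq0$. For
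$\tau\in\{\pm1\}$ we have
\begin{equation}\label{eq:parity}
\sum_{\sigma\in\{\pm1\}^d:\ \sigma_1\cdots\sigma_d=\tau}
\varphi(\sigma_1s_1,\ldots,\sigma_ds_d)=2^{d-1}(\kappa_0+\tau\kappa\,s_1\cdots s_d),
\end{equation}
since all other monomials cancel.

Substituting $(1+s_j)/2$ for the $j$th variable of $P$, write
$2^dP=\sum_Sp_S\prod_{j\in S}s_j$. The $p_S$ are integers and
$\sum_S|p_S|\leq2^d\|P\|$. We build a $d$-partite instance resembling the covers
of~\cite{BZ}, but with two signed copies of each variable in each part. Create
variables $v_{j,i}^{\sigma}$ for $1\leq j\leq m$, $1\leq i\leq d$ and
$\sigma\in\{\pm1\}$. Join $v_{j,1}^{1}$ to every other $v_{j,i}^{\sigma}$ by the
gadget of Proposition~\ref{prop:gadget}, using $e_1\approx e_i$ if $\sigma=1$
and $e_1\approx\bar e_i$ otherwise. The assignments to these variables that
extend to optima of all gadgets are exactly
\begin{equation}\label{eq:consistent}
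v_{j,i}^{\sigma}\mapsto e_i(\sigma s_j),\qquad s\in\{\pm1\}^m.
\end{equation}
Put $s_0=1$, and let $v_{0,i}^{\sigma}$ denote the constant $e_i(\sigma)$.

For each non-empty $S$ with $p_S\neq0$, list its elements as $j_1,\ldots,j_d$,
padding with zeros. For every $\sigma\in\{\pm1\}^d$ whose product is the sign of
$\kappa p_S$, add the constraint
$f(v_{j_1,1}^{\sigma_1},\ldots,v_{j_d,d}^{\sigma_d},\mathbf c)$ with weight
$|p_S|$. These constraints have total weight $W_0=O(\|P\|)$.
By~\eqref{eq:parity}, under~\eqref{eq:consistent} they cost $2^{2d-1}|\kappa|P$
plus a known constant. Scale the gadgets to integer weights and multiply these
by $1+RW_0$. Every optimal assignment then has the form~\eqref{eq:consistent},
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
For $d\geq2$ and $\eps>0$, vertex cover in $d$-uniform hypergraphs on $m$
vertices has no compression to $O(m^{d-\eps})$ bits unless
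$\collapse$~\cite{DvM}. The vertex cover number of a hypergraph with edge set
$E$ is the minimum of
\[
P(z)=\sum_jz_j+\sum_{S\in E}\prod_{j\in S}(1-z_j),
\]
because an uncovered edge can be covered by adding one vertex. Here
$\|P\|=O(m^d)$. Theorem~\ref{thm:encode} gives an equivalent instance of
$\VCSP(\Gamma)$ with $\Theta(m)$ variables and total weight $O(m^{d+1})$.
\end{proof}

We turn to Case~(2). The \emph{colour} of a label is its connected component in
the graph formed by the neutral edges of $G^\Gamma$. Our aim is to compute the
colours used by an optimal assignment. Once these are fixed, the cost is a
polynomial of degree at most $d(\Gamma)$.

On soft arcs, $\approx$ is an equivalence relation, and reversal pairs up its
classes with no class paired to itself. Choose one class from each pair and call
its arcs \emph{forward}. The other soft arcs are \emph{backward}. If
$h[e,e']>0$ then $e\sim\bar e'$, so
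\begin{equation}\label{eq:sub}
h[e,e']\leq0\qquad\text{for all $h\in\Gamma_2$ and all forward arcs $e,e'$.}
\end{equation}
Define the \emph{height} of a label $z$ by
\[
\ell(z)=\sum_{h\in\Gamma_2}\ \sum_{(a',b')\text{ forward}}\bigl(h(z,a')-h(z,b')\bigr).
\]
For an arc $e=(a,b)$, the difference $\ell(b)-\ell(a)$ is the sum of $-h[e,e']$
over all $h$ and all forward $e'$. It is zero for neutral $e$, by~$(*)$. It is
positive for forward $e$, by~\eqref{eq:sub} and because $e\sim e'$ for some
forward $e'$. The height of an assignment is $\ell(x)=\sum_v\ell(x(v))$.

Let $\UU$ consist of the functions $u_a$ and $h(\cdot,a)$, for $a\in D$ and
$h\in\Gamma_2$. A \emph{padded instance} is an instance over $\Gamma\cup\UU$ in
which every $u\in\UU$ is applied to every variable with positive weight. Its
cost function is that of an instance of $\Gamma$ with constants.

Represent an assignment $x$ by the vector $\Phi(x)=(u(x(v)))_{v\in V,u\in\UU}$.
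Height is a linear function of $\Phi$. Each $x$ is the unique minimiser of
$y\mapsto\sum_vu_{x(v)}(y(v))$, which is also linear in $\Phi(y)$. Hence the
points $\Phi(x)$, $x\in\Sol(I)$, are distinct and are exactly the vertices of
their convex hull. Two optimal assignments are \emph{neighbours} if they span a
one-dimensional face of this polytope. We use two standard facts~\cite{Zie}: the
graph of a polytope is connected, and a vertex that does not maximise a linear
function has a neighbour with a larger value.

\begin{proposition}\label{prop:step}
Let $I$ be padded and let $x,y\in\Sol(I)$ be neighbours. Then $(x(v),y(v))$ is
an arc whenever $x(v)\neq y(v)$. These arcs are all neutral, all forward, or all
backward.
\end{proposition}

\begin{proof}
Some rational linear function of $\Phi$ is minimised over $\Sol(I)$ exactly at
$x$ and $y$. Adding a small multiple of it to the cost only changes the weights
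of the constraints from $\UU$, and keeps them positive. We obtain an instance
with constants whose optimal assignments are $x$ and $y$. This proves the first
claim.

Let $Z$ be the set of variables whose arc is forward, and let $Z'$ be the set of
the other variables on which $x$ and $y$ differ. Let $x_A$ agree with $y$ on $A$
and with $x$ elsewhere. Consider a constraint, a position of its scope occupied
by a variable of $Z$, and a position occupied by a variable of $Z'$. The mixed
second difference along the two arcs is non-negative, whatever labels the other
positions hold. This follows from~\eqref{eq:sub} if the second arc is backward,
and from~$(*)$ if it is neutral. Telescoping over such pairs of positions and
summing over constraints gives
\[
\cost_I(x_Z)+\cost_I(x_{Z'})\leq\cost_I(x)+\cost_I(y).
\]
Thus $x_Z$ and $x_{Z'}$ are optimal. Since
$\Phi(x_Z)+\Phi(x_{Z'})=\Phi(x)+\Phi(y)$, both lie on the face spanned by $x$
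and $y$. Hence $x_Z\in\{x,y\}$, that is, $Z$ or $Z'$ is empty. Exchanging $x$
and $y$ gives the same conclusion for backward arcs.
\end{proof}

Let $\Top(I)$ be the set of optimal assignments of maximum height.

\begin{proposition}\label{prop:top}
Let $I$ be padded.
\begin{enumerate}
\item[(a)] All members of $\Top(I)$ give each variable $v$ a label of the same
colour, denoted $c_I(v)$.
\item[(b)] From any $x\in\Sol(I)$ one can reach a member of $\Top(I)$ by moving
labels along forward arcs only.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $\Top(I)$ is the vertex set of a face, so it is connected by steps
between neighbours. These steps preserve height, so they are neutral by
Proposition~\ref{prop:step}. This gives~(a). For~(b), repeatedly pass to a
neighbour of larger height. Each such step is forward by
Proposition~\ref{prop:step}.
\end{proof}

The next result is the counterpart of the colouring property in~\cite{BZ}: the
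soft part of a cost function sees only colours.

\begin{proposition}\label{prop:split}
Every $f\in\Gamma$ can be written as
\[
f(a_1,\ldots,a_r)=\sum_if_i(a_i)+f_{\mathrm n}(a_1,\ldots,a_r)+f_{\mathrm s}(a_1,\ldots,a_r),
\]
where $f_{\mathrm n}$ is unchanged when an argument moves along a soft edge, and
$f_{\mathrm s}$ depends only on the colours of its arguments.
\end{proposition}

\begin{proof}
We first show that $G^\Gamma$ is connected. Given $a,b\in D$, consider the
padded one-variable instances with cost
$(1-\lambda)u_a+\lambda u_b+\eta\sum_{u\in\UU}u$, for rational
$\lambda\in[0,1]$. For small $\eta>0$, the set of optimal labels is $\{a\}$ at
$\lambda=0$ and $\{b\}$ at $\lambda=1$. This set changes at finitely many
rational values of $\lambda$, and at each of them it contains the sets for all
nearby values. Each of these sets is connected in $G^\Gamma$ by
Proposition~\ref{prop:step}. So $a$ and $b$ are connected.

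Let $L_{\mathrm n}$ and $L_{\mathrm s}$ be the spans of the vectors $[e]$ of
neutral and of soft arcs. Fix $o\in D$. By connectivity we can write
$\delta_a=\delta_o+p_a+q_a$ with $p_a\in L_{\mathrm n}$ and
$q_a\in L_{\mathrm s}$. Substitute this into $\hat f$ and expand. By~$(*)$,
every term with one argument in $L_{\mathrm n}$ and another in $L_{\mathrm s}$
vanishes. Let $f_{\mathrm n}$ collect the terms with at least two $p$'s and no
$q$, and $f_{\mathrm s}$ those with at least two $q$'s and no $p$. Each
remaining term depends on at most one argument.

If $\{a,b\}$ is soft, then $p_a-p_b=(\delta_a-\delta_b)-(q_a-q_b)$ lies in
$L_{\mathrm s}$. Every term of $f_{\mathrm n}$ that involves $p_a$ has another
argument in $L_{\mathrm n}$, so replacing $p_a$ by $p_b$ does not change it. In
the same way, $f_{\mathrm s}$ is unchanged along neutral edges.
\end{proof}

We need covers over an arbitrary finite group. The usual bipartite double cover
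of a graph is an example with a group of order two.

\begin{definition}
Let $I=(V,\Pi,w)$ be an instance and $K$ a finite group. Choose
$\rho_{\pi,i}\in K$ for every constraint $\pi$ and every position $i$ of its
scope. The resulting \emph{cover} $\gamma(I)$ has variable set $V\times K$. For
each $\pi=((v_1,\ldots,v_r),f)$ and each $g\in K$, it has a constraint with
function $f$, weight $w(\pi)$ and scope
\[
\bigl((v_1,\rho_{\pi,1}g),\ldots,(v_r,\rho_{\pi,r}g)\bigr).
\]
The sets $\{v\}\times K$ are called \emph{fibres}.
\end{definition}

A cover can have a much smaller optimum per copy of $I$, as the double cover
shows for Max-Cut. Nevertheless, it has the same colours.

\begin{proposition}\label{prop:cover}
If $I$ is padded, then $c_{\gamma(I)}(v,g)=c_I(v)$ for every cover $\gamma(I)$
and all $v,g$.
\end{proposition}

\begin{proof}
Let $I_1=\gamma(I)$, and let $I_0$ be the cover in which every $\rho_{\pi,i}$ is
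the identity. As $I_0$ consists of disjoint copies of $I$, we have
$c_{I_0}(v,g)=c_I(v)$. For rational $\lambda\in[0,1]$, let $I_\lambda$ be the
padded instance with cost $\cost_{I_0}+\lambda\Delta$, where
$\Delta=\cost_{I_1}-\cost_{I_0}$. For every $k\in K$, the permutation
$(v,g)\mapsto(v,gk)$ preserves both this cost and the height. Hence
$c_{I_\lambda}$ is constant on fibres.

Split every function of $\Gamma$ as in Proposition~\ref{prop:split}. The unary
parts, and the constraints from $\UU$, contribute equally to $I_0$ and $I_1$, so
they cancel in $\Delta$. The parts $f_{\mathrm s}$ also cancel for any
assignment whose colours are constant on fibres. On such assignments, $\Delta$
is therefore a linear combination of values of the parts $f_{\mathrm n}$.

Fix $\lambda$, and let $\lambda'\neq\lambda$ be close enough that
$\Sol(I_{\lambda'})$ is the set of minimisers of $(\lambda'-\lambda)\Delta$ on
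$\Sol(I_\lambda)$. Take $x\in\Top(I_{\lambda'})$. By
Proposition~\ref{prop:top}\,(b), some $y\in\Top(I_\lambda)$ is obtained from $x$
by moving labels along soft edges. The colours of both $x$ and $y$ are constant
on fibres, so $\Delta(x)=\Delta(y)$. Hence $y\in\Sol(I_{\lambda'})$. Since
$\ell(y)\geq\ell(x)$, we get $y\in\Top(I_{\lambda'})$, and so
$c_{I_{\lambda'}}=c_{I_\lambda}$.

Finally, $\Sol(I_\lambda)$ is constant between finitely many rational
breakpoints. We have just seen that $c_{I_\lambda}$ does not change at a
breakpoint. Thus $c_{I_1}=c_{I_0}$.
\end{proof}

The \emph{basic LP} of an instance has a probability distribution $\mu_v$ on $D$
for each variable $v$, and a probability distribution $\nu_\pi$ on $D^r$ for
each constraint $\pi=((v_1,\ldots,v_r),f)$. The $i$th marginal of $\nu_\pi$ must
be $\mu_{v_i}$. The objective is to minimise
$\sum_\pi w(\pi)\,\mathbb{E}_{\nu_\pi}f$. The height of a solution is
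$\sum_v\mathbb{E}_{\mu_v}\ell$.

\begin{theorem}\label{thm:lp}
Let $I$ be padded. Let $(\mu,\nu)$ be a rational optimal solution of its basic
LP, of maximum height among the optimal solutions. Then every label in the
support of $\mu_v$ has colour $c_I(v)$.
\end{theorem}

\begin{proof}
Let $N$ be a common denominator of all the probabilities. For each variable $v$,
choose a list $a_v(1),\ldots,a_v(N)$ of labels with empirical distribution
$\mu_v$. For each constraint $\pi$, choose a list of $N$ tuples with empirical
distribution $\nu_\pi$. By the marginal conditions, there are permutations
$\rho_{\pi,i}$ of $\{1,\ldots,N\}$ such that the $i$th entry of the $j$th tuple
is $a_{v_i}(\rho_{\pi,i}(j))$. They define a cover $\gamma(I)$ over the
symmetric group $K=S_N$.

Put $x(v,g)=a_v(g(1))$. Under $x$, the copy of $\pi$ indexed by $g$ receives
tuple number $g(1)$. So the cost and height of $x$ are $N!$ times those of
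$(\mu,\nu)$. Conversely, averaging any assignment of $\gamma(I)$ over $K$ gives
a feasible solution of the LP, with cost and height divided by $N!$. Hence
$x\in\Top(\gamma(I))$. By Propositions~\ref{prop:top} and~\ref{prop:cover},
every $x(v,g)$ has colour $c_I(v)$. These labels form the support of $\mu_v$.
\end{proof}

The cover appears only in the analysis, so its size is irrelevant. We can now
assemble the kernel.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
Let $I$ have integer weights. Pad it by applying every $u\in\UU$ to every
variable with weight $\eta=1/(1+nR')$, where $R'$ is the difference between the
maximum and the minimum of $\sum_{u\in\UU}u$. The costs of $I$ are integers, so
every optimal assignment of the padded instance is optimal for $I$. A solution
as in Theorem~\ref{thm:lp} is found by solving two linear programs. Thus we
obtain, in polynomial time, a colour class $B_v\subseteq D$ for each $v$ such
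that $I$ has an optimal assignment in $\prod_vB_v$.

Choose $o_v\in B_v$, and introduce a $0/1$ variable $z_{v,a}$ for each
$a\in B_v\setminus\{o_v\}$. In every constraint of $I$, replace $f$ by $\hat f$
and each variable $v$ by the vector
\[
\delta_{o_v}+\sum_az_{v,a}(\delta_a-\delta_{o_v}).
\]
Expand, and reduce using $z_{v,a}^2=z_{v,a}$. The result is an integer
polynomial $P_0$ with $\|P_0\|=O(W)$. Call $z$ \emph{valid} if for each $v$ at
most one $z_{v,a}$ equals $1$. Valid points correspond to assignments in
$\prod_vB_v$, and $P_0$ gives their cost.

Each $\delta_a-\delta_{o_v}$ is a sum of vectors of neutral arcs. Consider a
value of $\hat f$ in which more than $d$ arguments are such vectors and the
others are unit vectors. It vanishes by~$(*)$ if one of the arcs is inert, and
by the definition of $d(\Gamma)$ if all of them are hard. Hence $P_0$ has degree
at most $d$.

If $d=1$, we minimise $P_0$ over valid points separately for each $v$, and
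obtain $\Opt(I)$. If $d\geq2$, let
\[
P=P_0+\|P_0\|\sum_v\ \sum_{\{a,b\}\subseteq B_v\setminus\{o_v\},\ a\neq b}z_{v,a}z_{v,b}.
\]
Every minimiser of $P$ is valid, so $\min P=\Opt(I)$. Moreover, $P$ has degree
at most $d$, can be regarded as a polynomial in $|D|n$ variables, and satisfies
$\|P\|=O(nW)$. Theorem~\ref{thm:encode} turns it into an instance $I'$ with
$O(n)$ variables, $O(n^d)$ constraints and total weight $O(n^2W)$, such that
$\Opt(I')=\alpha\Opt(I)+\beta$. We may assume $|t|=O(W)$, as otherwise the
answer is immediate. The kernel outputs $(I',\alpha t+\beta)$, which takes
$O(n^d\log(nW))$ bits.
\end{proof}

\section{Conclusion}

We have found the optimal compression exponent of every finite-valued CSP. The
proof shows more than the two bounds. Whenever $d(\Gamma)\geq2$, the problem
$\VCSP(\Gamma)$ and the minimisation of polynomials of degree $d(\Gamma)$ over
the Boolean cube reduce to each other with a constant-factor change in the
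number of variables.

As in~\cite{JW}, the lower bound uses polynomially large weights, or
equivalently repeated constraints. We do not know the exponent for unweighted
instances without repetitions. Infinite costs are also outside our scope, as
they bring in the corresponding question for satisfiability. Finally, optimal
running times on instances of bounded treewidth have recently been studied for
conservative finite-valued languages~\cite{GMOPRZ}. Theorem~\ref{thm:lp} does
not require conservativity, and may help in treating all finite-valued
languages.

\appendix

\section{Computing the Exponent}\label{sec:compute}

The definitions of a core and of $G^\Gamma$ quantify over all instances. Both
can be reduced to finite systems of linear inequalities.

\begin{proposition}
Given $\Gamma$, one can compute a core of $\Gamma$ and its exponent $d(\Gamma)$.
\end{proposition}

\begin{proof}
Suppose that every optimal assignment of some instance uses the label $a$.
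Identify the variables that receive equal labels under one optimal assignment,
and add isolated variables for the unused labels. We get an instance on the
variable set $D$ in which the identity is optimal and no assignment omitting $a$
is optimal. The existence of such an instance is a finite system of weak and
strict linear inequalities in the weights. So we can decide whether
$D\setminus\{a\}$ is sufficient, and delete labels one at a time until a core is
reached.

Now suppose that a variable $v$ witnesses that $\{a,b\}$ is an edge. Choose
optimal assignments $x,y$ with $x(v)=a$ and $y(v)=b$. Identify the variables
that have equal pairs of values under $x$ and $y$, and add isolated variables
for the missing pairs. We get an instance with constants on the variable set
$D^2$. Both coordinate projections are optimal for it, and every optimal
assignment gives the variable $(a,b)$ the label $a$ or $b$. Conversely, any such
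instance witnesses the edge. Its existence is again a finite system of linear
inequalities. Once $G^\Gamma$ is known, the hard edges and $d(\Gamma)$ are found
by inspecting the tables of the cost functions.
\end{proof}

\end{document}
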